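\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{step}{Step}
\newtheorem*{thmA}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\End}{\mathrm{End}}
\newcommand{\Itr}{I_{\mathrm{tr}}}
\newcommand{\Iex}{I_{\mathrm{ex}}}
\newcommand{\Ipm}{I_{\mathrm{pm}}}
\DeclareMathOperator{\spr}{spr}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Least entropy on trees and graphs]{On the least entropy of transitive and pure mixing maps on trees and graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To every finite tree $T$ other than an arc we assign an explicit integer $\beta(T)$, and we prove that the infimum of the topological entropies of transitive maps of $T$ lies between $\log(2)/\beta(T)$ and $6\log(2)/\beta(T)$. The same holds for exact maps, and pure mixing maps attain every entropy above $6\log(3)/\beta(T)$. The largest value of the infimum among trees with $n$ endpoints lies between constant multiples of $n^{-3/4}$ and $n^{-1/6}$, so the classical lower bound $\log(2)/n$ can be too small by a power of $n$. We also find trees on which the infima for transitive, exact and pure mixing maps coincide. Hence the entropy paradox known for the interval fails on some finite trees. Finally, for graphs containing a circle we give nearly matching bounds for the entropy of pure mixing maps, and we find all its possible values when the number of endpoints is at least twice the first Betti number.
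\end{abstract}

\maketitle

\section{Introduction}

On one-dimensional spaces, qualitative properties of a map restrict its topological entropy. The oldest example is Blokh's bound $\log(2)/2$ for transitive interval maps. This leads to a general problem, which Kwietniak, Oprocha and Tomaszewski \cite{KOT} place within Katok's flexibility programme: \emph{Which numbers occur as entropies of transitive, of exact, and of pure mixing (mixing but not exact) maps of a given continuum $X$?} Its central part is to find the infima of the entropy over these three classes. We denote them by $\Itr(X)$, $\Iex(X)$ and $\Ipm(X)$.

On the Gehman dendrite all three infima vanish \cite{KOT,Sp}. On a finite graph which is not a tree we have $\Itr=\Iex=0$ \cite{ARR}. On a tree all three are positive, and they depend on its shape. For the star with $n$ endpoints $\Itr=\log(2)/n$ \cite{AKLS}. In 1997 Alsed\`a, Baldwin, Llibre and Misiurewicz \cite{ABLM} proved that
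\begin{equation}\label{eq:ABLM}
\Itr(T)\ge \log(2)/n
\end{equation}
for every tree $T$ with $n$ endpoints. Ye \cite{Ye} and Baldwin \cite{Bal} obtained further estimates and computed $\Itr$ for some classes of trees. Their work shows that \eqref{eq:ABLM} is sometimes, but not always, an equality. Finding $\Itr(T)$ for an arbitrary tree has remained an open problem (see \cite{Sp}), and to our knowledge even its order of magnitude was not known.

The corresponding problem for $\Ipm$ on graphs was posed by Hara\'nczyk, Kwietniak and Oprocha \cite{HKO}. They gave a positive lower bound and computed $\Ipm$ for several graphs and two families of trees. On the interval \cite{HK}, and on many other graphs \cite{HKO}, one has $\Iex<\Ipm$, so that a mixing map of low entropy must be exact. This is the \emph{entropy paradox}. Its absence on the Gehman dendrite is the conclusion of \cite{KOT}.

We determine all three infima, for all trees, up to a universal factor. The answer is given by the following invariant. A \emph{branch} of a tree $T$ at a point $p$ is the closure of a component of $T\setminus\{p\}$.

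\begin{definition}\label{def:beta}
A tree has \emph{type} $(k)$, where $k\ge3$, if it has at least $k$ branches at some point. It has \emph{type} $(k_1,\dots,k_r)$, where $r\ge 2$ and $k_1\ge2$, if at some point it has at least $k_1$ branches of type $(k_2,\dots,k_r)$. The \emph{size} of a type $\tau=(k_1,\dots,k_r)$ is $|\tau|=k_1\cdots k_r$. We write $\beta(T)$ for the largest size of a type of $T$.
\end{definition}

For example, $\beta=n$ for the star with $n\ge3$ endpoints, and $\beta=6$ for the letter H.

\begin{thmA}[Theorem \ref{thm:main} below]
For every tree $T$ other than an arc,
\[
\frac{\log 2}{\beta(T)}\le \Itr(T)\le\Iex(T)\le\frac{6\log 2}{\beta(T)}.
\]
Moreover, every $\alpha\in(6\log(3)/\beta(T),\infty]$ is the entropy of a pure mixing map of $T$.
\end{thmA}

The theorem and its proof have three consequences.

First, the number of endpoints does not govern the least entropy. For every $n\ge 3$ we have (Theorem \ref{thm:growth})
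\[
\tfrac16\log(2)\,n^{-3/4}\le\max\{\Itr(T): T\text{ has $n$ endpoints}\}\le 6\log(2)\,n^{-1/6}.
\]
An upper bound depending only on $n$ appears in \cite{Sp}. We know of no earlier one that decays as a power of $n$.

Second, the entropy paradox fails already on finite trees. For every large $k$ there is a tree with $\Itr=\Iex=\Ipm=\log(2)/k$ (Theorem \ref{thm:paradox}).

Third, let $G$ be a graph other than a tree or a circle, with $e(G)$ endpoints and first Betti number $b(G)$. Then (Theorem \ref{thm:graphs})
\[
\frac{\log 3}{\max\{e(G),2b(G)\}}\le\Ipm(G)\le\frac{\log 3}{\max\{e(G),2b(G)-2\}}.
\]
The lower bound of \cite{HKO} has a denominator larger than $e(G)+2b(G)$. Our bounds solve the problem of \cite{HKO} for all such graphs with $e(G)\ge2b(G)$.

We do not obtain the exact value of $\Itr(T)$ for every tree, and we do not claim that the constant $6$ is optimal. Remark \ref{rem:exact} gives a condition under which $\Itr(T)=\log(2)/\beta(T)$.

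\section{Preliminaries}

\subsection{Graphs, trees and towers}
A \emph{graph} is a non-degenerate continuum which is a finite union of arcs meeting only at their ends. A \emph{tree} is a graph containing no circle. Graphs carry convex metrics, denoted by $d$. An arc is \emph{free} if it becomes open after its ends are removed. We write $\End(X)$ for the set of endpoints of $X$, and $V(X)$ for the set of its endpoints and branch points. We use this notation also for disjoint unions of graphs. In a tree, $[x,y]$ is the arc from $x$ to $y$, and $r_B$ is the nearest point retraction onto a subtree $B$.

An arc has no type, and we put $\beta=0$ for it. By induction on the length of a type, a tree has all the types of its subtrees.

A \emph{tower} in $T$ with \emph{degrees} $k_1,\dots,k_s\ge2$, where $s\ge0$, is a family of subtrees called \emph{cells}. The only cell of level $0$ is $T$. For $1\le j\le s$, each cell of level $j-1$ has $k_j$ \emph{children}, which are distinct branches of this cell at one point, their \emph{root}. These children are the cells of level $j$. There are $M_j=k_1\cdots k_j$ of them. We index them modulo $M_j$ so that the parent of the cell $i$ has index $i$ modulo $M_{j-1}$.

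Thus $T$ has type $(k_1,\dots,k_r)$ if and only if it has a tower with degrees $k_1,\dots,k_{r-1}$ in which every cell of the last level has type $(k_r)$. In particular, $\beta(T)$ is at most the sum of the orders of the branch points of $T$.

\subsection{Notions from topological dynamics}
All maps are continuous. A set $W$ is \emph{invariant} for $f\colon X\to X$ if $f(W)\subseteq W$. Let $U,V$ range over nonempty open sets. The map $f$ is \emph{transitive} if $f^m(U)\cap V\neq\emptyset$ always holds for some $m\ge1$, and \emph{mixing} if it always holds for all large $m$. It is \emph{exact} if for every $U$ there is $m$ with $f^m(U)=X$. For a transitive map, the only closed invariant set with nonempty interior is $X$.

We write $h(f)$ for the topological entropy. We use the formula $h(f^m)=mh(f)$, the variational principle, and the invariance of entropy under boundedly finite-to-one factor maps.

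\subsection{Entropy of graph maps}
An arc $J$ \emph{covers} a free arc $K$ if some subarc of $J$ is mapped onto $K$. An \emph{$s$-horseshoe} is a free arc covered by $s$ of its subarcs with disjoint interiors. We denote the spectral radius by $\spr$. The following facts are standard; see \cite[Chapter 4]{ALM} and \cite{LM}.

\begin{theorem}\label{thm:standard}
Let $f$ be a map of a graph $G$.
\begin{enumerate}
\item If $J_1,\dots,J_m$ are free arcs with disjoint interiors, and $J_i$ has $a_{ij}$ subarcs with disjoint interiors covering $J_j$, then $h(f)\ge\log\spr(a_{ij})$. In particular, an $s$-horseshoe gives $h(f)\ge\log s$.
\item Suppose that $J_1,\dots,J_m$ are the edges of a triangulation of $G$, and that each of them splits into finitely many arcs mapped linearly onto edges or to vertices. If $a_{ij}$ counts the arcs of $J_i$ mapped onto $J_j$, then $h(f)=\max\{0,\log\spr(a_{ij})\}$.
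\item The entropy of maps of $G$ is lower semicontinuous in the uniform topology.
\end{enumerate}
\end{theorem}

We describe Markov maps combinatorially. A \emph{cycle of graphs} of length $M$ is a disjoint union $X=X_0\sqcup\dots\sqcup X_{M-1}$ of graphs, indexed modulo $M$.

\begin{definition}
A \emph{rule} $f$ on $X$ consists of a triangulation of $X$, a map $f$ sending vertices of $X_i$ to vertices of $X_{i+1}$, and, for each edge $e$ from $x$ to $y$, an edge path $f(e)$ from $f(x)$ to $f(y)$. The path has length $|f(e)|\ge1$ and may backtrack.

We write $e\to e'$ if $e'$ occurs in $f(e)$, in either direction. The rule is \emph{irreducible} if this directed graph is strongly connected, and \emph{primitive} if it is also aperiodic. A \emph{$\mu$-weight} is a positive function $\ell$ on the edges such that
\[
\ell(f(e))\le\mu\,\ell(e)\quad\text{for every edge }e.
\]
Here the weight of a path is the sum of the weights of its edges, with multiplicity.
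\end{definition}

A rule defines a map, also denoted by $f$: divide $e$ into $|f(e)|$ equal parts and map them linearly onto the consecutive edges of $f(e)$. A $\mu$-weight shows that the transition matrix has spectral radius at most $\mu$. So for $M=1$ and $\mu>1$ we get $h(f)\le\log\mu$.

\begin{lemma}\label{lem:cover}
Suppose that a rule is irreducible and $|f(e)|\ge2$ for some $e$. Then every nonempty open set has an iterated image containing an edge. In particular, a primitive rule on a graph with at least two edges defines an exact map.
\end{lemma}
\begin{proof}
For each $m$, an edge $e_0$ splits into pieces which $f^m$ maps linearly onto edges. A piece following the walk $e_0\to\dots\to e_m$ occupies the fraction $(|f(e_0)|\cdots|f(e_{m-1})|)^{-1}$ of $e_0$. From every edge one can reach an edge with $|f(e)|\ge2$, and a walk has no choice until it does so. Hence every infinite walk visits such edges infinitely often. So nested pieces shrink to points, and every nonempty open set contains a piece.
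\end{proof}

The proof of the first assertion does not use that there are finitely many edges.

\section{Main Theorem}

The lower bound is proved by renormalisation. A transitive map of small entropy has a fixed point around which some $k\ge2$ branches are rotated with expansion. We retract onto these branches and repeat the argument for the return map. Transitivity is lost, but one of its consequences survives: every closed invariant set with nonempty interior contains the root. The process continues as long as the return map has entropy below $\log2$, and until then no cell is an arc. This produces a type of large size. The nested cells are related to Blokh's snowflakes \cite{Bl} and to the divisions of Alsed\`a and Ye \cite{AY}.

For the upper bound we go through a tower in the opposite direction. We start with a map which permutes $P$ long legs cyclically and folds them once, while everything else is very short. Its entropy is about $\log(2)/P$. Cells can be glued at their roots at almost no cost, provided that no root is the end of a long leg. This gluing is in the spirit of Ye's construction \cite{Ye}. Long chains of edges are a known way of keeping entropy low; see \cite{ARR,KM,Sp}.

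The difficulty is that an endpoint of a cell need not be an endpoint of $T$. It may be the root of an ancestor. We therefore show that the long legs can be moved to any disjoint set of $P$ endpoints, spread evenly among the cells, again at almost no cost. We do this at every level. A last move, to legs with infinitely many edges, gives pure mixing maps.

\begin{theorem}\label{thm:main}
Let $T$ be a tree other than an arc, and let $\beta=\beta(T)$.
\begin{enumerate}
\item Every transitive map $f\colon T\to T$ satisfies $h(f)\ge\log(2)/\beta$.
\item $\Iex(T)\le6\log(2)/\beta$.
\item Every $\alpha\in(6\log(3)/\beta,\infty]$ is the entropy of a pure mixing map of $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Steps 1 and 2 prove (1). Steps 3--5 prove (2) and (3). Steps 3 and 4 are carried out for arbitrary graphs, for use in Section \ref{sec:graphs}.

\begin{step}
Finding a suitable fixed point.
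\end{step}

\begin{claim}\label{cl:interval}
Let $g\colon[0,1]\to[0,1]$ have no $2$-horseshoe. If $g(q)=q<x<g(x)$, then there is an invariant interval $[c,m]$ with $q<c<x<m$.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:interval}]
Let $a\ge q$ be the largest fixed point below $x$, so that $g(y)>y$ on $(a,x]$. If $g>a$ on $(a,1]$, put $m=1$. Otherwise let $z$ be the least point above $a$ with $g(z)=a$, and put $m=\max g([a,z])$. Then $z>x$ and $m>x$. Also $m<z$, because $[a,z]$ is not a $2$-horseshoe. In both cases $g((a,m])\subseteq(a,m]$. Take $c\in(a,x)$ with $c\le\min g([x,m])$.
\end{proof}

Call a fixed point $q$ of a tree map $g$ \emph{quiet} if no point $x$ in some neighbourhood of $q$ satisfies $x\in(q,g(x))$.

\begin{claim}\label{cl:quiet}
Let $g$ be a map of a tree $S$ with $h(g)<\log2$, and let $\rho\in\End(S)$. Assume that every closed invariant set with nonempty interior contains $\rho$, and that the set $O=\{x: x\in[\rho,g(x))\}$ is nonempty. Then $g$ has a quiet fixed point other than $\rho$.
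\end{claim}
\begin{proof}[Proof of Claim \ref{cl:quiet}]
Let $p$ be a point of $\overline O$ farthest from $\rho$. By continuity $p\in[\rho,g(p)]$. If $g(p)\ne p$, then the points of $(p,g(p))$ close to $p$ lie in $O$, contrary to the choice of $p$. So $g(p)=p$ and $p\notin O$. Hence points of $O$ accumulate at $p$ from within $[\rho,p)$. In particular $p\neq\rho$.

Suppose that $p$ is not quiet. A point $x\in(p,g(x))$ must lie in the branch at $p$ containing $\rho$, since otherwise it would be a point of $O$ farther from $\rho$ than $p$. Take a free arc $J\subseteq[\rho,p]$ ending at $p$, order it towards $p$, and put $\bar g=r_J\circ g|_J$. There are then points $a<b$ interior to $J$ with
\[
\bar g(a)>a,\qquad \bar g(b)<b.
\]
The map $\bar g$ has no $2$-horseshoe, since this would be one for $g$. No non-degenerate closed interval interior to $J$ is $\bar g$-invariant, since it would be $g$-invariant and miss $\rho$.

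In particular $[a,b]$ is not invariant. Reversing the order if necessary, assume that $\bar g$ exceeds $b$ somewhere on $[a,b]$. Let $y<b$ be the largest point of $[a,b]$ with $\bar g(y)=b$. Then $\bar g\le b$ on $[y,b]$, so there is $v\in(y,b]$ with $\bar g(v)<y$. Choose a fixed point $q\in(y,v)$ of $\bar g$. It is also fixed by $g$.

If $\bar g(x)>x$ for some $x\in(q,v)$, Claim \ref{cl:interval} gives an invariant interval which contains $x$ and lies above $q$. It cannot contain $v$, so it is interior to $J$, which is impossible. Symmetrically, since $\bar g(y)>q$, no $x\in(y,q)$ has $\bar g(x)<x$. Thus $q$ is quiet.
\end{proof}

\begin{step}
Construction of a tower from a transitive map.
\end{step}

Let $X=S_0\sqcup\dots\sqcup S_{M-1}$ be a cycle of trees with marked endpoints $\rho_i\in\End(S_i)$. Let $\phi\colon X\to X$ satisfy $\phi(S_i)\subseteq S_{i+1}$, and put $g_i=\phi^M|_{S_i}$. We call $\phi$ \emph{admissible} if
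\begin{enumerate}
\item[(A1)] every closed $\phi$-invariant set with nonempty interior contains all the points $\rho_i$ and a fixed point of $\phi^M$;
\item[(A2)] for every $i$ there is $x\in S_i$ with $x\in[\rho_i,g_i(x))$.
\end{enumerate}
Note that $h(g_i)\le Mh(\phi)$. Also, every closed $g_i$-invariant set $W\subseteq S_i$ with nonempty interior contains $\rho_i$, by (A1) applied to $\bigcup_{j<M}\phi^j(W)$.

\begin{claim}\label{cl:renorm}
Let $\phi$ be admissible with $Mh(\phi)<\log2$. Then there are $k\ge2$, points $q_i\in S_i$, and $k$ distinct branches of each $S_i$ at $q_i$, with the following property. The disjoint union of these $kM$ branches, each marked at its point $q_i$, carries an admissible map $\phi'$ which permutes the marked points cyclically and satisfies $h(\phi')\le h(\phi)$.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:renorm}]
By Claim \ref{cl:quiet}, $g_0$ has a quiet fixed point $q_0\ne\rho_0$. Put $q_i=\phi^i(q_0)$. For a branch $A$ at $q_i$ and a branch $B$ at $q_{i+1}$, set
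\[
\theta_{AB}(t)=\max\{d(q_{i+1},r_B(\phi(x))): x\in A,\ d(q_i,x)\le t\}.
\]
This function is continuous, nondecreasing, and vanishes at $0$. A \emph{word} is a sequence $w=A_0\dots A_m$ of branches at consecutive points of the orbit of $q_0$. Put $\theta_w=\theta_{A_{m-1}A_m}\circ\dots\circ\theta_{A_0A_1}$. A word is a \emph{loop} if $m\ge1$, $A_m=A_0$, and $A_0,\dots,A_{m-1}$ are distinct. A loop $c$ is \emph{expanding} if $\theta_c(t)>t$ for arbitrarily small $t>0$.

We first show that an expanding loop exists. (This is the cyclic small-gain argument of control theory.) If there is none, choose $0<\epsilon<d(q_0,\rho_0)$ such that $\theta_c(t)\le t$ for all loops $c$ and all $t\le\epsilon$. Choose $\eta\in(0,\epsilon]$ such that $\theta_w(\eta)\le\epsilon$ for the finitely many words without repeated letters. In any other word, the first repetition closes a loop which is preceded by a word without repetitions. Deleting this loop does not decrease $\theta_w(\eta)$. By induction on the length, $\theta_w(\eta)\le\epsilon$ for all words. So the forward orbit of the $\eta$-ball around $q_0$ stays within $\epsilon$ of the orbit of $q_0$. Its closure misses $\rho_0$, contradicting (A1).

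Every cyclic rotation of an expanding loop is expanding. Indeed, write $\theta_c=\psi\circ\chi$, where $\chi\circ\psi$ corresponds to the rotated loop. If $\psi(\chi(t))>t$, then by continuity $\psi(s)>t$ for some $0<s<\chi(t)$. Hence $\chi(\psi(s))\ge\chi(t)>s$.

Fix an expanding loop $A_0\dots A_{kM}$ with $A_0\subseteq S_0$. On the disjoint union of $A_0,\dots,A_{kM-1}$ define $\phi'|_{A_j}=r_{A_{j+1}}\circ\phi$. This map permutes the marked points cyclically, and
\begin{equation}\label{eq:agree}
\phi'(x)=\phi(x)\quad\text{unless $\phi'(x)$ is a marked point.}
\end{equation}
For small $t$, the image of the initial segment of $A_j$ of length $t$ is the initial segment of $A_{j+1}$ of length $\theta_{A_jA_{j+1}}(t)$. As all rotations of the loop are expanding, (A2) holds for $\phi'$, with points $x$ arbitrarily close to the marked points. If $k=1$, this and \eqref{eq:agree} contradict the quietness of $q_0$. So $k\ge2$.

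Let $W$ be closed and $\phi'$-invariant, with nonempty interior. Suppose that it contains no marked point. By \eqref{eq:agree} we may regard it as a closed $\phi$-invariant subset of $X$ with nonempty interior. The map $\phi^M$ sends $W\cap A_j$ into the different branch $A_{j+M}$, so it has no fixed point in $W$. This contradicts (A1). Hence $W$ contains one marked point, and so all of them. This is (A1) for $\phi'$.

Finally, every ergodic measure of $\phi'$, apart from the one on the marked points, is carried by orbits which avoid these points. By \eqref{eq:agree} it is a $\phi$-invariant measure of the same entropy. Hence $h(\phi')\le h(\phi)$.
\end{proof}

We now prove (1). Suppose that $f$ is transitive and $h(f)<\log(2)/\beta$. Mark any endpoint $\rho$ of $T$. Then $f$ is admissible with $M=1$. Condition (A1) follows from transitivity and the fixed point property of trees. If (A2) failed, a short arc starting at $\rho$ would be invariant.

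Assume that we have a tower with degrees $k_1,\dots,k_j$ such that $M_j\le\beta$, no cell of level $j$ is an arc, and these cells carry an admissible map of entropy at most $h(f)$. This holds for $j=0$. Claim \ref{cl:renorm} adds a level of degree $k_{j+1}\ge2$. Every cell of level $j$ then has type $(\max\{k_{j+1},3\})$, so
\[
M_{j+1}\le M_j\max\{k_{j+1},3\}\le\beta.
\]
Hence the return maps of the new cells have entropy less than $\log2$. They fix the roots. If a new cell were an arc, then (A2) and Claim \ref{cl:interval} would give an invariant interval missing its root, contrary to (A1). So the assumption holds for $j+1$. We get $2^j\le M_j\le\beta$ for all $j$, which is absurd. This proves (1).

\begin{step}
Three operations on rules.
\end{step}

Let $X$ be a cycle of graphs of length $M$ and let $Z\subseteq X$ be finite. A \emph{$(\mu,\delta)$-model} of $(X,Z)$ consists of
\begin{itemize}
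\item an irreducible rule $f$ on $X$ whose vertices include $Z$, with a $\mu$-weight $\ell$;
\item for each $i$, a nonempty connected union of edges $C_i\subseteq X_i$ of weight at most $\delta$, such that $C=\bigcup_iC_i$ contains $Z\cup f(Z)$;
\item an edge $e_*$ of weight $1$ such that the path $f(e_*)$ meets $C$.
\end{itemize}
For $\lambda\ge1$, the pair $(X,Z)$ is \emph{$\lambda$-good} if it has a $(\mu,\delta)$-model for all $\mu>\lambda$ and $\delta>0$. This property is preserved by homeomorphisms respecting the indices, and by passing to subsets of $Z$.

A \emph{tour} of a connected union of edges $D$ is a closed path which traverses each edge of $D$ exactly twice. One exists from every vertex of $D$. A \emph{link} in $D$ from $x$ to $y$ is a tour from $x$ followed by a simple path in $D$ to $y$. Tours of $C_i$ have weight at most $2\delta$, and links in $C_i$ have weight at most $3\delta$.

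The next three proofs follow one scheme. Given $\mu>\lambda$, we fix $\mu'\in(\lambda,\mu)$ and take a $(\mu',\delta)$-model. We keep all old weights and paths, except that we insert into $f(e_*)$ a closed path of weight $O(\delta)$. The implied constants depend neither on $\delta$ nor on the model. So for small $\delta$ we still have $\ell(f(e_*))\le\mu$.

\begin{claim}[Gluing]\label{cl:glue}
Let $(X,Z)$ be $\lambda$-good, let $z_i\in Z\cap X_i$ for each $i$, and let $M'$ divide $M$. Attach an arc at each $z_i$, with free end $q_i$, and identify $q_i$ with $q_{i'}$ whenever $i\equiv i'\pmod{M'}$. Let $X'$ be the resulting cycle of length $M'$. Then $(X',Z\cup\{q_0,\dots,q_{M'-1}\})$ is $\lambda$-good. If $M=1$, its models can be chosen primitive.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:glue}]
Make the arc at $z_i$ a single edge $a_i$ of weight $w=3\delta/(\mu-1)$. Put $f(q_i)=q_{i+1}$. Let $f(a_i)$ be a link in $C_{i+1}$ from $f(z_i)$ to $z_{i+1}$, followed by $a_{i+1}$. Its weight is at most $3\delta+w=\mu w$. Choose $i$ such that $f(e_*)$ meets $C_i$, and insert there a tour of $C_i\cup a_i$.

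The new rule is irreducible. The components of $\bigcup_i(C_i\cup a_i)$ have weight $O(\delta)$ and serve as the new sets $C_i$. If $M=1$, then $a_0\to a_0$, so the rule is primitive.
\end{proof}

\begin{claim}[Attaching trees]\label{cl:attach}
Let $(X,Z)$ be $\lambda$-good. Let $X'$ arise by attaching finitely many trees, each at one point of $Z$, with at least one tree attached to every $X_i$. Then $(X',Z\cup Z')$ is $\lambda$-good for every finite subset $Z'$ of the new trees.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:attach}]
Fix in advance a triangulation of the new trees with $Z'$ and the attaching points among the vertices. Shift the indices so that $f(e_*)$ meets $C_0$. Let $C_i'$ be the union of $C_i$ and the trees attached to $X_i$.

Consider a tree attached at $z\in X_i$, where $0\le i<M$. Send all its vertices to $f(z)$. Send each of its edges to a tour from $f(z)$: a tour of $C'_{i+1}$ if $i<M-1$, and a tour of $C_0$ if $i=M-1$. Define the new weights by $\ell(e)=\ell(f(e))$, successively for $i=M-1,\dots,0$. They are all $O(\delta)$. Insert a tour of $C'_0$ into $f(e_*)$.

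Every new edge leads to an old one. The edge $e_*$ leads to all new edges in $C_0'$. For $i<M-1$, each new edge in $C_i'$ leads to all those in $C'_{i+1}$. So the rule is irreducible, and the sets $C_i'$ complete the model.
\end{proof}

\begin{claim}[Long legs]\label{cl:legs}
Let $n$ be a multiple of $M$ with $\lambda^n\ge2$.
\begin{enumerate}
\item[(a)] Let $(X,Z)$ be $\lambda$-good and let $x_t\in Z\cap X_t$ for $1\le t\le n$. Let $X'$ arise by attaching an arc $L_t$ at each $x_t$. Then $(X',V(X))$ is $\lambda$-good.
\item[(b)] Let $X'$ arise by attaching $n/M$ arcs at each of $M$ isolated points. Then $(X',Z')$ is $\lambda$-good for every finite $Z'$ containing no free end of these arcs.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:legs}]
(a) Read the indices of $x_t$ and $L_t$ modulo $n$. For a large $N$, choose vertices $v_t\in L_t$, $1\le t\le N$. On each arc they are placed in order of increasing index, going away from the attaching point, and the last one is the free end. Let $u_t$ be the edge which ends at $v_t$. It starts at $x_t$ if $t\le n$, and at $v_{t-n}$ otherwise.

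Put $f(v_t)=v_{t+1}$ for $t<N$ and $f(v_N)=x_{N+1}$. Define the paths as follows.
\begin{itemize}
\item For $t\le n$, $f(u_t)$ is a link in $C_{t+1}$ from $f(x_t)$ to $x_{t+1}$, followed by $u_{t+1}$ if $t<n$ and by $u_1u_{n+1}$ if $t=n$.
\item For $n<t<N$, $f(u_t)=u_{t+1}$.
\item The path $f(u_N)$ runs down $L_{N+1}$ from its free end $v_{N+1-n}$ to $x_{N+1}$, and then makes a tour of $C_{N+1}$.
\end{itemize}
Put
\[
\ell(u_t)=w=\frac{4\delta}{\mu-1}\quad(t\le n),\qquad \ell(u_t)=\delta\mu^{t-n-1}\quad(t>n).
\]
Choose $t\le n$ such that $f(e_*)$ meets $C_t$, and insert there a tour of $C_t\cup u_t$. Its weight is $O(\delta)$, independently of $N$. We now fix $\delta$ and the old model.

For $t\le n$ we have $\ell(f(u_t))\le3\delta+w+\delta=\mu w$. For $n<t<N$ we have $\ell(f(u_t))=\mu\ell(u_t)$. The edges of $L_{N+1}$ are $u_{N+1-n},u_{N+1-2n},\dots$, so
\begin{equation}\label{eq:geom}
\ell(f(u_N))\le\frac{\mu\,\ell(u_N)}{\mu^n-1}+w+2\delta.
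\end{equation}
Since $\mu^n>2$, this is at most $\mu\ell(u_N)$ for large $N$. So $\ell$ is a $\mu$-weight.

We have $u_1\to u_2\to\dots\to u_N$ and $u_n\to u_1$. Also $u_N$ leads to an old edge, and $e_*\to u_t$ for some $t\le n$. So the rule is irreducible. Divide all weights by $\ell(u_N)$. Take $u_N$ as the new edge $e_*$ and the old graphs $X_i$ as the new sets $C_i$. Their weights tend to $0$ as $N\to\infty$.

(b) Number the arcs so that $L_t$ is attached at the point with index $t$ modulo $M$. Use the same formulas with $\delta=1$ and $f(x_t)=x_{t+1}$, omitting all links and tours. The rule is irreducible because $u_N\to u_t$ for some $t\le n$. We can place the vertices so that $Z'$ lies among the attaching points and $v_1,\dots,v_m$, with $m\ge n$ independent of $N$. After dividing by $\ell(u_N)$, take $e_*=u_N$ and $C=u_1\cup\dots\cup u_{m+1}$.
\end{proof}

\begin{step}
Construction of exact and pure mixing maps from a good pair.
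\end{step}

\begin{claim}\label{cl:maps}
Let $G$ be a graph, let $(G,Z)$ be $\lambda$-good, and let $x_1,\dots,x_n\in Z$ be distinct endpoints of $G$, where $n\ge1$. Then $\Iex(G)\le\log\lambda$. Moreover, whenever
\[
\max\{\log\lambda,\log(3)/n\}<\alpha\le\infty,
\]
there is a mixing map of $G$ with entropy $\alpha$ which sends $x_t$ to $x_{t+1}$ (indices modulo $n$) and leaves $G\setminus\{x_1,\dots,x_n\}$ invariant. In particular, this map is pure mixing.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:maps}]
Attaching arcs at distinct endpoints does not change $G$ up to homeomorphism. So the first assertion follows from Claim \ref{cl:glue} with $z_0=x_1$, and Lemma \ref{lem:cover}.

Let $\alpha=\log\mu<\infty$, so that $\mu>\lambda$ and $\mu^n>3$. We repeat the construction of Claim \ref{cl:legs}(a) with infinitely many vertices $v_t$, which on each arc converge to the free end. Put $f(v_t)=v_{t+1}$ for all $t$. For $t\le n$ define $f(u_t)$ and $\ell(u_t)$ as before, and put $\ell(u_{n+1})=\delta$. Insert into $f(e_*)$ a tour of $C\cup u_1\cup\dots\cup u_{n+1}$. Fix $\delta$ and the old model.

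We choose integers $n=t_0<t_1<\cdots$ inductively, with gaps at least $n$. The \emph{$j$-th block} consists of the edges $u_t$ with $t_{j-1}<t\le t_j$, and on it we put
\[
\ell(u_t)=\delta\mu^{t-t_{j-1}-1},\qquad
f(u_t)=\begin{cases}u_{t+1},&t<t_j,\\ \gamma_j\,u_{t+1},&t=t_j.\end{cases}
\]
Here $\gamma_j$ is the following closed path from $v_{t_j+1-n}$. It runs down $L_{t_j+1}$ through all the edges of the $j$-th block on this arc. It then traverses one more edge, which belongs to the previous block if $j\ge2$. If $j=1$, it has now reached $G$, and it makes a tour of $C$. Finally it returns along the same arc. As in \eqref{eq:geom},
\[
\ell(f(u_{t_j}))\le\frac{2\mu\,\ell(u_{t_j})}{\mu^n-1}+K_j,
\]
where $K_j$ bounds the weight of the part of this path outside the $j$-th block and does not depend on $t_j$. Since $\mu^n>3$, we can take $t_j$ so large that the right-hand side is at most $\mu\ell(u_{t_j})$, and also $K_j+2\delta\mu^n\le\ell(u_{t_j})/j$.

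Let $u$ be the edge of the $j$-th block on $L_{t_j+1}$ with the least index. Its weight is at most $\delta\mu^n$. Insert into $\gamma_j$ as many trips back and forth along $u$ as the inequality $\ell(f(u_{t_j}))\le\mu\ell(u_{t_j})$ allows. Then $\ell$ is a $\mu$-weight, and the transition matrix $A_j$ of the $j$-th block satisfies $A_j\ell\ge(\mu-1/j)\ell$. Hence $\spr A_j\ge\mu-1/j$.

For $j\ge2$, the image of an edge $u_t$ of the $j$-th block lies in $L_{t+1}$, within the blocks $j-1$, $j$ and $j+1$. So $f$ extends continuously to the free ends and permutes them cyclically. Their complement is invariant.

From any new edge we can reach some $u_{t_j}$, then $u_{t_{j-1}}$, and so on down to an old edge. Also $e_*\to u_1\to u_2\to\cdots$ and $e_*\to u_2$. So the infinite directed graph is strongly connected and aperiodic. By the proof of Lemma \ref{lem:cover}, for every nonempty open $U$ and every edge $e$ we have $e\subseteq f^m(U)$ for all large $m$. Thus $f$ is mixing.

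Theorem \ref{thm:standard}(1), applied to the blocks, gives $h(f)\ge\log\mu$. Let $r_N$ be the retraction onto $G\cup u_1\cup\dots\cup u_N$ which collapses the rest of each arc. The transition matrix of $r_N\circ f$ on this subgraph is a principal submatrix of that of $f$. So $h(r_N\circ f)\le\log\mu$ by Theorem \ref{thm:standard}(2). Since $r_N\circ f\to f$ uniformly, Theorem \ref{thm:standard}(3) gives $h(f)\le\log\mu$. It remains to identify the enlarged graph with $G$ so that the free end of $L_t$ becomes $x_t$.

For $\alpha=\infty$, use any $\mu$ as above and insert so many trips along $u$ that $\spr A_j\ge j$. This is possible because $u$ leads to $u_{t_j}$ within the block.
\end{proof}

\begin{step}
Construction of a good pair from a tower.
\end{step}

\begin{claim}\label{cl:tower}
Consider a tower in a tree $T$ with degrees $k_1,\dots,k_s$. Let $a\ge1$ and $P=aM_s$. Assume that every cell of level $s$ has a point of order at least $a$, and that for $0\le j\le s$ every cell of level $j$ has more than $2P/M_j$ endpoints. Then there is a set $E$ of $P$ endpoints of $T$ such that $(T,V(T)\setminus E)$ is $2^{1/P}$-good.
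\end{claim}
\begin{proof}[Proof of Claim \ref{cl:tower}]
Let $\lambda=2^{1/P}$, and let $X^j$ be the disjoint union of the cells of level $j$. We prove the following for $j=s,\dots,0$: there is $E\subseteq\End(X^j)$, with $P/M_j$ points in each cell, such that $(X^j,V(X^j)\setminus E)$ is $\lambda$-good.

In each cell of level $s$ choose a point of order at least $\max\{a,2\}$, and $a$ endpoints in distinct branches at this point. Let $E$ be the set of all chosen endpoints. The arcs joining them to the chosen points form a space as in Claim \ref{cl:legs}(b), with $n=P$. Each cell arises from its part of this space by attaching at least one tree, at points outside $E$. So Claims \ref{cl:legs}(b) and \ref{cl:attach} give the statement for $j=s$.

Assume the statement for some $j\ge1$. In each cell choose $P/M_j$ endpoints which are outside $E$ and differ from the root. There are enough endpoints by assumption. Let $E'$ be the set of these $P$ points. Apply Claim \ref{cl:legs}(a) at the points of $E'$. This only prolongs some terminal arcs, so $(X^j,V(X^j)\setminus E')$ is $\lambda$-good.

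The roots belong to $V(X^j)\setminus E'$. Apply Claim \ref{cl:glue} at the roots, with $M'=M_{j-1}$. Up to homeomorphism, the resulting components are the trees $S^\circ$, where $S$ is a cell of level $j-1$ and $S^\circ$ is the union of its children. The distinguished finite set contains the common root of the children and $V(S^\circ)\setminus E'$.

Each child has at least $P/M_j+2$ endpoints, so $S^\circ$ has an endpoint outside $E'$. Attach an arc there. At the common root attach the remaining branches of $S$, if there are any. The result is homeomorphic to $S$. By Claim \ref{cl:attach}, the pair $(X^{j-1},V(X^{j-1})\setminus E')$ is $\lambda$-good.
\end{proof}

Let $(k_1,\dots,k_r)$ be a type of $T$ of size $\beta$, with a corresponding tower. We show that Claim \ref{cl:tower} applies with $P\ge\beta/6$. If each of $k\ge2$ children has at least $y+2$ endpoints, then their parent has at least $k(y+1)\ge ky+2$. So the condition on endpoints holds as soon as every cell of level $s$ has at least $2a+2$ endpoints. There are three cases.
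\begin{itemize}
\item If $k_r\ge4$, take $s=r-1$ and $a=\lfloor k_r/2\rfloor-1\ge k_r/5$. The cells of level $s$ have at least $k_r\ge2a+2$ endpoints, and $P\ge\beta/5$.
\item If $k_r=3$ and $r\ge2$, take $s=r-2$ and $a=k_{r-1}-1\ge k_{r-1}/2$. A cell of level $s$ has $k_{r-1}$ children which are not arcs. So it has at least $2k_{r-1}=2a+2$ endpoints, and $P\ge\beta/6$.
\item If $k_r=3$ and $r=1$, take $s=0$ and $a=P=1$. Then $T$ has more than $2P$ endpoints, and $P=\beta/3$.
\end{itemize}
In each case $T$ has more than $P$ endpoints outside $E$. Claim \ref{cl:maps}, with $\lambda=2^{1/P}$ and $n=P$, gives (2) and (3).
\end{proof}

\begin{remark}\label{rem:exact}
Suppose that a type $(k_1,\dots,k_r)$ of size $\beta(T)$ has a tower whose cells of level $r-1$ all have at least $2k_r+2$ endpoints. Then we may take $s=r-1$ and $a=k_r$, and we get $\Itr(T)=\Iex(T)=\log(2)/\beta(T)$.
\end{remark}

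\section{Trees with many endpoints}

We first construct trees for which $\beta$ is much smaller than the number of endpoints. Let $B$ be a branch of $T$ at $o$. Suppose that $T$ has $k\ge2$ branches of type $\tau$ at a point of $B\setminus\{o\}$. At least $k-1$ of them lie in $B$. So $B$ has type $\tau$, and also type $(k-1,\tau)$ if $k\ge3$. In either case
\begin{equation}\label{eq:branch}
k|\tau|\le2\beta(B).
\end{equation}

For $0<x<3$ let $Y(x)$ be an arc. For $x\ge3$ take two copies of $Y(x/2)$ and one of $Y(x/3)$, choose an endpoint in each, and identify these three points to a point $o$. Call the result $Y(x)$.

\begin{lemma}\label{lem:Y}
We have $\beta(Y(x))\le x$, and $Y(x)$ has at least $\frac12(x/3)^{4/3}$ endpoints.
\end{lemma}
\begin{proof}
We argue by induction, the case $x<3$ being clear. All branch points have order $3$, so the only type with one term is $(3)$. Consider a type $(k,\tau)$ realised at a point $p$. If $p\ne o$, then $k|\tau|\le x$ by \eqref{eq:branch}. If $p=o$ and $k=2$, then $|\tau|\le x/2$. If $p=o$ and $k=3$, then $Y(x/3)$ has type $\tau$, so $|\tau|\le x/3$.

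Let $m(x)$ be the number of components of $Y(x)\setminus V(Y(x))$. For $x\ge3$ we have $m(x)=2m(x/2)+m(x/3)$. Since $2\cdot2^{-4/3}+3^{-4/3}>1$, induction gives $m(x)\ge(x/3)^{4/3}$. The number of endpoints is $(m(x)+3)/2$.
\end{proof}

\begin{theorem}\label{thm:growth}
Let $n\ge3$. Every tree with $n$ endpoints satisfies $\Iex\le6\log(2)\,n^{-1/6}$ and $\Ipm\le6\log(3)\,n^{-1/6}$. Some tree with $n$ endpoints satisfies $\Itr\ge\frac16\log(2)\,n^{-3/4}$.
\end{theorem}
\begin{proof}
For $x=3(2n)^{3/4}<6n^{3/4}$, the tree $Y(x)$ contains a subtree with exactly $n$ endpoints. This subtree has $\beta\le x$, and the last assertion follows from Theorem \ref{thm:main}.

It remains to show that $\beta(T)\ge n^{1/6}$ for every tree $T$ with $n$ endpoints. Let $\Sigma(T)$ consist of the types of $T$ and the empty sequence, which has size $1$. Put
\[
\Phi(T)=\sum_{\tau\in\Sigma(T)}|\tau|^2 .
\]
Let $B_1,\dots,B_q$ be the branches at a branch point, and let $c(\tau)$ be the number of indices $i$ with $\tau\in\Sigma(B_i)$. Consider a sequence $\tau$ with $c(\tau)\ge1$. It belongs to $\Sigma(T)$. If it is nonempty, the types $(k,\tau)$ with $2\le k\le c(\tau)$ contribute at least $4(c(\tau)-1)|\tau|^2$ to $\Phi(T)$. If it is empty, the types $(3),\dots,(q)$ contribute at least $9(q-2)\ge4(c(\tau)-1)$. Different sequences $\tau$ give different types here. Therefore
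\begin{equation}\label{eq:Phi}
\sum_i\Phi(B_i)=\sum_{c(\tau)\ge1}|\tau|^2+\sum_{c(\tau)\ge1}(c(\tau)-1)|\tau|^2\le\tfrac54\Phi(T).
\end{equation}

Let $m(T)$ be the number of components of $T\setminus V(T)$, so that $m(T)=\sum_im(B_i)$. By Jordan's centroid theorem we can choose the branch point so that each $B_i$ has at most half as many branch points as $T$. For an arc, $\Phi=m=1$. So \eqref{eq:Phi} and induction show that $\Phi(T)\ge(4/5)^jm(T)$ whenever $T$ has fewer than $2^j$ branch points.

Let $T$ have $b\ge1$ branch points. Then $n\ge b+2$ and $m(T)=n+b-1>2b$. Take the least $j$ with $2^j>b$. Since $2^j\le2b$ and $(5/4)^3<2$, we obtain $\Phi(T)\ge m(T)^{2/3}\ge n^{2/3}$.

For $x\ge1$, let $N(x)$ count the finite sequences of integers $\ge2$ with product at most $x$, including the empty one. Then $N(x)=1+\sum_{2\le k\le x}N(x/k)$. As $\sum_{k\ge2}k^{-2}<3/4$, induction gives $N(x)\le x^2$. Hence $n^{2/3}\le\Phi(T)\le\beta(T)^4$.
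\end{proof}

\begin{theorem}\label{thm:paradox}
For every sufficiently large $k$ there is a tree $T_k$ with
\[
\Itr(T_k)=\Iex(T_k)=\Ipm(T_k)=\log(2)/k.
\]
Every $\alpha\in(\log(2)/k,\infty]$ is the entropy of a pure mixing map of $T_k$.
\end{theorem}
\begin{proof}
Attach $k-1$ arcs at an endpoint $o$ of $Y(k/2)$, and call the result $T_k$. Its largest type with one term is $(k)$. A longer type cannot be realised at $o$, because only one branch there is not an arc. So it has size at most $k$, by \eqref{eq:branch} and Lemma \ref{lem:Y}. Thus $\beta(T_k)=k$, and all three infima are at least $\log(2)/k$.

For large $k$, Lemma \ref{lem:Y} shows that $T_k$ has at least $3k$ endpoints. Apply Claim \ref{cl:tower} with $s=0$ and $a=P=k$. Then apply Claim \ref{cl:maps} with $\lambda=2^{1/k}$ and $n=2k$. Since $\log(3)/(2k)<\log(2)/k$, the theorem follows.
\end{proof}

\section{Graphs containing a circle}\label{sec:graphs}

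A \emph{side} of a point $p$ of a graph is one of the local directions at $p$. A \emph{ray} of a side is a short open free arc issuing from $p$ in this direction. We need the following part of the structure theory of Hara\'nczyk, Kwietniak and Oprocha. It restates \cite[Lemma 4.2, Theorem 4.6, Lemma 5.2 and Theorem 5.7]{HKO}, numbered as in the arXiv version. There $J$ is called a universal arc, and $\mathcal S$ is the set of inaccessible sides.

\begin{theorem}\label{thm:HKO}
Let $f$ be a pure mixing map of a graph $G$. There are a free arc $J$, a nonempty finite set $\mathcal S$ of sides, and a permutation $\sigma$ of $\mathcal S$ such that:
\begin{enumerate}
\item[(a)] each $f^m(J)$ misses some ray of each side in $\mathcal S$;
\item[(b)] if one ray is chosen for each side in $\mathcal S$, then for all large $m$ the set $f^m(J)$ contains the complement of the union of their closures;
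\item[(c)] for each $S\in\mathcal S$ and each ray $R$ of $\sigma(S)$, some ray of $S$ is mapped into $R$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:graphs}
Let $G$ be a graph other than a tree or a circle, with $e(G)$ endpoints and first Betti number $b(G)$.
\begin{enumerate}
\item Every pure mixing map $f$ of $G$ satisfies $h(f)>\log(3)/\max\{e(G),2b(G)\}$.
\item Every $\alpha\in(\log(3)/\max\{e(G),2b(G)-2\},\infty]$ is the entropy of a pure mixing map of $G$.
\end{enumerate}
In particular, if $e(G)\ge2b(G)$, the set of entropies of pure mixing maps of $G$ is exactly $(\log(3)/e(G),\infty]$.
\end{theorem}

\begin{proof}
Let $f$ be pure mixing, and let $S\in\mathcal S$ have period $n$ under $\sigma$. Part (1) follows from the next two claims.

\begin{claim}\label{cl:period}
We have $n\le\max\{e(G),2b(G)\}$.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:period}]
The sides in the cycle of $S$ are based on a periodic orbit $Q$. Let $Q$ have $r$ points, so that each carries $k=n/r$ sides of the cycle. If $Q\subseteq\End(G)$, then $n=r\le e(G)$.

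Suppose that $Q$ contains an endpoint $p$ and a point $p'$ which is not an endpoint. Then $k=1$, so $p'$ has a side $S'$ outside the cycle. If $S'\in\mathcal S$, its $\sigma$-orbit gives a second side at $p$, which is impossible. If $S'\notin\mathcal S$, then by (b) some $f^m(J)$ contains $p'$. A later image of $J$ then contains $p$. Being a non-degenerate continuum, it contains a ray at $p$, contrary to (a).

So we may assume that $Q$ contains no endpoint. At each point of $Q$ detach $\max\{k-1,1\}$ sides of the cycle, giving each its own new endpoint. Every point of $Q$ keeps at least one side. The resulting space is connected. Indeed, by (a) each $f^m(J)$ lifts to a connected set, and by (b), for large $m$, every remaining point is joined to this set along a closed ray. Each detachment raises the Euler characteristic by one, so $r\max\{k-1,1\}\le b(G)$. Hence $n=rk\le2b(G)$.
\end{proof}

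The next estimate is the mechanism behind the lower bounds in \cite{HK,HKO}. We include a proof of the form we need.

\begin{claim}\label{cl:three}
We have $h(f^n)>\log3$.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:three}]
Put $g=f^n$, which is mixing. Identify a closed ray of $S$ with $[0,1]$, with base point $0$. Choose $\delta\in(0,1)$ with $g((0,\delta])\subseteq(0,1)$. By (a)--(c), the set $g(G\setminus(0,\delta))$ misses some ray of $S$. Neither $[0,s]$ nor $G\setminus(0,s)$ is invariant. So for all small $s>0$,
\begin{equation}\label{eq:updown}
g>s\text{ somewhere on }(0,s],\qquad g<s\text{ somewhere on }[s,\delta].
\end{equation}
Call $[u,v]\subseteq(0,\delta]$ \emph{reversed} if there are $u\le y<w\le v$ with $g(y)\ge v$ and $g(w)\le u$.

Let $0<u<v$ be small, and suppose that $g\le v$ on $[u,v]$. Then $[u,v]$ is properly contained in a reversed interval $[u',v]$. To see this, use \eqref{eq:updown} to define $y=\sup\{x\in(0,v]: g(x)>v\}\le u$. We have $g\le v$ on $[y,v]$, and this interval is not invariant. So $g(w)<y$ for some $w\in[y,v]$. Choose $u'\in(g(w),y)$ with $g(u')>v$. Symmetrically, if $g\ge u$ on $[u,v]$, then $[u,v]$ is properly contained in a reversed interval $[u,v']$.

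For $x\in(0,\delta]$, we have $g(x)\to0$ if and only if $x\to0$. So \eqref{eq:updown} gives arbitrarily small $v$ with $g(v)<v$. By the last paragraph, there are reversed intervals arbitrarily close to $0$. The same equivalence shows that one end of a reversed interval tends to $0$ if and only if the other does. By compactness, there is therefore a reversed interval $[u,v]$ which is maximal under inclusion and as close to $0$ as we wish. Let $y<w$ be as in the definition.

By maximality, there are $x_-,x_+\in[u,v]$ with $g(x_-)<u$ and $g(x_+)>v$. If $x_+<w$, we could increase $v$ slightly. If $x_->y$, we could decrease $u$ slightly. Hence $x_-<y<w<x_+$, and the three intervals between these points cover $[u,v]$.

We can shorten the last of them and leave room for an interval $K\subseteq[u,v]$ disjoint from all three. For large $m$, the set $g^m(K)$ meets both $(0,u)$ and $(v,1)$. By (a) and (b) it misses a ray of $S$. So $K$ covers $[u,v]$ under $g^m$. Thus $g^m$ has a $(3^m+1)$-horseshoe.
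\end{proof}

For part (2) we need one more good pair.

\begin{claim}\label{cl:circle}
If a graph $G'$ contains a circle, then $(G',Z)$ is $1$-good for every finite $Z$.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:circle}]
Take a short free arc in the circle, disjoint from $Z$. Removing its interior leaves a graph $H$. Triangulate $H$ with $Z$ and the ends of the arc among the vertices. Divide the arc into edges $a_t=[y_{t-1},y_t]$, $1\le t\le N$.

Send all vertices of $H$ to $y_1$, and send each edge of $H$ to the path from $y_1$ to $y_0$ and back along $a_1$. For $0<t<N$ put $f(y_t)=y_{t+1}$ and $f(a_t)=a_{t+1}$. Let $f(a_N)$ be a link in $H$ from $y_N$ to $y_0$, followed by $a_1$. This rule is irreducible.

Given $\mu>1$, give $a_t$ the weight $\mu^{t-1}$ and each edge of $H$ the weight $2$. For large $N$ this is a $\mu$-weight. Divide by $\mu^{N-1}$, and take $C=H\cup a_1$ and $e_*=a_N$.
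\end{proof}

If $e(G)\ge1$, Claims \ref{cl:circle} and \ref{cl:maps} give pure mixing maps of $G$ with every entropy in $(\log(3)/e(G),\infty]$.

If $b=b(G)\ge2$, cut $G$ at $b-1$ points of order $2$ so that the resulting graph $G'$ is connected. It still contains a circle. Label the new endpoints $x_1,\dots,x_{2b-2}$ so that $x_t$ and $x_{t+b-1}$ come from the same point. The maps of $G'$ given by Claims \ref{cl:circle} and \ref{cl:maps} respect these pairs, so they descend to mixing maps of $G$ with the same entropy. These are not exact, because the complement of the $b-1$ points is invariant. They realise every value in $(\log(3)/(2b-2),\infty]$. This proves (2).
\end{proof}

\end{document}
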